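\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{Playing Games with Bounded Entropy:\\ Convergence Rate without Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a repeated zero-sum game, suppose that the maximizer can randomize only through an i.i.d.\ source that is partly leaked to her opponent. Valizadeh and Gohari bounded the gap between the $n$-stage max-min value and its limit, using block Markov strategies, R\'enyi entropies and Riesz--Thorin interpolation. We give a short proof of their theorem that needs none of these. At each stage, the maximizer applies a fresh random function to all the source symbols she has seen. The analysis consists of Bayes' rule, one variance computation and Hoeffding's inequality. It also gives more: the gap is $\mathcal O(\sqrt{\log n/n})$, a rate that they obtained when the whole source is revealed in advance. In general this rate is optimal up to the logarithmic factor.
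\end{abstract}

\begin{keyword}
Repeated Games \sep Bounded Entropy \sep Randomness Extraction \sep Tree Codes
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Optimal play in a zero-sum game usually calls for randomization, and a player who is short of random bits pays a price. \citet{NO} and \citet{GV} determined this price for long repeated games. In the model of \citet{GV}, Alice (the maximizer) receives one symbol of an i.i.d.\ source $X$ per stage and has no other way to randomize. \citet{VGa} also gave Bob (the minimizer) a correlated source $Y$. They showed that the max-min value $v_n$ of the $n$-stage game tends to a limit $J$ that depends on the sources only through $H(X|Y)$.

The speed of this convergence is the subject of the main theorem of \citet[Theorem~6]{VGb}.\footnote{See also the later journal article \citep{VGc}. Theorem numbers and comparisons refer to the 2019 arXiv text. Its second part, on approximate equilibria, is not treated here.} The theorem bounds $J-v_n$ in terms of three free sequences of parameters, and its authors deduce the rate $\sqrt{\log n}/\sqrt[4]{n}$. For the non-causal game, in which the sources are revealed before play begins, they obtain the faster rate $\sqrt{\log n/n}$.

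We give a short, self-contained proof of that theorem. We show directly that a causal strategy already achieves the rate $\sqrt{\log n/n}$. The bounds of \citet{VGb} for both games then follow in a few lines, for all choices of the parameter sequences at once.

\subsection{The tool: a random tree}

The only earlier proof that we know cuts the game into blocks and generates the actions of each block from the source symbols of the preceding one. It rests on a simulation lemma stated in R\'enyi entropies and proved by Riesz--Thorin interpolation. It then expands these entropies to second order, transfers the simulation error to the joint law of both players' actions, and treats several degenerate cases separately.

A payoff is a sum over stages, so Alice only needs her next action to be hard to predict. We let her play
\[
A_t=F_t(X_1,\dots,X_t),
\]
where $F_t$ is a table with independent entries, drawn from the mixed action she wants to use at stage $t$. Bob knows all the tables. However, $F_t$ has not been used before stage $t$, so \emph{his belief about $(X_1,\dots,X_t)$ is independent of $F_t$}. His forecast of $A_t$ is therefore a weighted average of independent entries, and it is close to the intended mixed action whenever his belief is spread out. Alice keeps it spread out by spending entropy no faster than she receives it, after a short initial delay. Averaging over the tables gives a deterministic strategy.

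\medskip\noindent
\textbf{Relation to previous works:} The ingredients are classical. Labelling the tree of source histories at random is the sequential random binning used for streaming compression by \citet{CDS} and \citet{PS}. There the observer is meant to recover the source, while here he is meant to fail. The variance computation in Lemma~\ref{lem:payoff} is the one behind the leftover hash lemma \citep{ILL,BBCM}, and the threshold argument in Lemma~\ref{lem:guess} is standard in information-spectrum methods \citep{Han}. Drawing table entries from the target distribution is taken from \citet{VGb}. An idle opening phase and time sharing between two mixed actions are already part of the block strategies of \citet{GV} and \citet{VGa}. Our contribution is to combine these ideas stage by stage, which removes the blocks and improves the rate.

\medskip
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:results} states the results. The whole proof of the main theorem is in Sections~\ref{sec:tool}--\ref{sec:proof2}. The appendices are not needed for it. The first gives an elementary proof of the simulation lemma of \citet{VGb}, with the same constant. The second shows that the exponent $1/2$ in the rate cannot be improved.

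\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

All alphabets are finite and logarithms are to base two. We write $x^t=(x_1,\dots,x_t)$, and $\Delta(\mathcal A)$ for the set of probability mass functions (pmfs) on $\mathcal A$. The indicator of an event is $\one[\cdot]$, and $\|w\|_\alpha=(\sum_x|w(x)|^\alpha)^{1/\alpha}$. The Shannon entropy of a pmf $p$ is $H(p)=-\sum_a p(a)\log p(a)$, and $H(X|Y)=-\E[\log p_{X|Y}(X|Y)]$.

\subsection{Hoeffding's inequality}

Let $S$ be a sum of at most $k$ independent random variables, each confined to an interval of length $K$. Then, by \citet[Theorem~2]{Hoe},
\begin{equation}\label{eq:hoeffding}
\Pr\big[S\le \E[S]-d\big]\le e^{-2d^2/(kK^2)}\qquad\text{for all } d>0.
\end{equation}

\section{Convergence rate of the repeated game with a leaked source}

\subsection{Problem statement and results}\label{sec:results}

Alice and Bob have action sets $\mathcal A$ and $\mathcal B$, and Bob pays Alice $u_{ab}$ when $(a,b)$ is played. The pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d.\ with a known pmf $p_{XY}$. Strategies $\sigma^n$ and $\tau^n$ are sequences of deterministic maps, which produce the actions
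\[
A_t=\sigma_t(X^t,A^{t-1},B^{t-1}),\qquad B_t=\tau_t(Y^t,A^{t-1},B^{t-1}).
\]
We call this the \emph{causal game}. In the \emph{non-causal game}, $X^t$ and $Y^t$ are replaced by $X^n$ and $Y^n$. The payoff and the max-min value are
\[
\lambda(\sigma^n,\tau^n)=\E\Big[\frac1n\sum_{t=1}^n u_{A_tB_t}\Big],\qquad
v_n=\max_{\sigma^n}\min_{\tau^n}\lambda(\sigma^n,\tau^n).
\]

\begin{definition}
For $p\in\Delta(\mathcal A)$ and $\mathsf h\ge0$, let
\[
U(p)=\min_{b\in\mathcal B}\sum_{a\in\mathcal A}p(a)u_{ab},\qquad
\mathcal J(\mathsf h)=\max\{U(p):H(p)\le \mathsf h\},
\]
and let $\mathcal J_{\mathrm{cav}}$ be the upper concave envelope of $\mathcal J$. We abbreviate
\[
\eta=H(X|Y),\qquad J=\mathcal J_{\mathrm{cav}}(\eta),\qquad
L=\max_{b\in\mathcal B}\Big(\sum_{a\in\mathcal A}u_{ab}^2\Big)^{1/2}.
\]
\end{definition}

The quantities $\lambda$, $U$ and $J$ lie in $[-L,L]$, and the Cauchy--Schwarz inequality gives
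\begin{equation}\label{eq:lip}
U(q)\ge U(p)-L\|q-p\|_2 .
\end{equation}
It is known that $v_n\le J$ \citep{VGa}, although we shall not use this. We prove the following lower bound.

\begin{theorem}\label{thm:rate}
There is a constant $C$, depending only on $u$ and $p_{XY}$, such that for every $n\ge2$ Alice has a strategy $\sigma^n$ of the form $A_t=\varphi_t(X^t)$ with
\[
\lambda(\sigma^n,\tau^n)\ge J-C\sqrt{\frac{\log n}{n}}
\]
for every strategy $\tau^n$ of Bob, causal or not.
\end{theorem}

Theorems~6 and~9 of \citet{VGb} assert that parts (a) and (b) below, respectively, hold for \emph{some} constants $r,\beta>0$ and $\gamma,\mu\ge0$. Here $r$, $\beta$ and $\gamma$ may be prescribed.

\begin{theorem}\label{thm:VG}
Let $r>0$, $\beta>0$ and $\gamma\ge0$. There is $\mu\ge0$ such that the following hold for all sequences $f_n\in\mathbb N$, $g_n\in[0,r]$ and $h_n\in[0,1]$.
\begin{enumerate}
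\item[(a)] In the causal game, Alice has strategies $\{\sigma^n\}_{n\in\mathbb N}$ such that, for all $n$ and all $\tau^n$,
\begin{equation}\label{eq:VG1}
\lambda(\sigma^n,\tau^n)\ge J-\mu\Big(\frac1n+\frac1{f_n}+\frac{f_n}{n}+g_n
+2^{-\frac12\left(\frac n{f_n}-1\right)h_n(\beta g_n-\gamma h_n)}\Big).
\end{equation}
\item[(b)] If $\gamma>0$, then in the non-causal game she has strategies such that, for all $n$ and all $\tau^n$,
\begin{equation}\label{eq:VG2}
\lambda(\sigma^n,\tau^n)\ge J-\mu\Big(\frac1n+g_n+2^{-\frac12 nh_n(\beta g_n-\gamma h_n)}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\begin{discussion}
Here is an informal reason why dropping the blocks improves the rate. A strategy with blocks of length $\ell$ wastes its first block. In every later block it sets aside about $\sqrt\ell$ bits against fluctuations of the source, and then discards them. The average loss, about $\ell/n+1/\sqrt\ell$, is at best of order $n^{-1/3}$. A tree discards nothing, so a single reserve of about $\sqrt{n\log n}$ bits protects the whole game.
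\end{discussion}

\begin{example}\label{ex:pennies}
Take matching pennies, with $u_{00}=u_{11}=1$ and $u_{01}=u_{10}=-1$. Let $Y$ be constant, and let $X$ have entropy one and take exactly three values with positive probability. Then $J=0$, and there is $c>0$ such that $v_n\le -c/\sqrt n$ for all large $n$ (see \ref{app:example}). So Theorem~\ref{thm:rate} cannot in general be improved by more than the factor $\sqrt{\log n}$.
\end{example}

\subsection{A technical tool: playing from a random tree}\label{sec:tool}

Fix mixed actions $p_1,\dots,p_n\in\Delta(\mathcal A)$.

\begin{definition}
The \emph{random tree} $F=(F_1,\dots,F_n)$ consists of maps $F_t:\mathcal X^t\to\mathcal A$. Each entry $F_t(x^t)$ has pmf $p_t$. The entries of all the maps are mutually independent, and $F$ is independent of $(X^n,Y^n)$. We set $A_t=F_t(X^t)$.
\end{definition}

Probabilities below are taken over both the tree and the sources. Given $(X^n,Y^n)$, the actions $A_1,\dots,A_n$ are $n$ distinct entries of the tree. Hence
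\begin{equation}\label{eq:indep}
A_1,\dots,A_n,\ (X_1,Y_1),\dots,(X_n,Y_n)\ \text{ are independent, and } A_t\sim p_t .
\end{equation}

Let $\pi_t$ be the conditional pmf of $X^t$ given $(F,Y^n,A^{t-1})$. It is Bob's belief at stage $t$ if he knows the tree and the whole of his source. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\pi_t(x^t)=\frac1{Z_t}\prod_{i\le t}p_{X|Y}(x_i|Y_i)\prod_{i<t}\one[F_i(x^i)=A_i],
\end{equation}
where the normalizer $Z_t$ is the conditional probability, given $(F,Y^n)$, of the observed string $A^{t-1}$. Define
\[
c_t=\E\Big[\sum_{x^t}\pi_t(x^t)^2\Big]=\E[\pi_t(X^t)].
\]
This is the probability that Bob guesses $X^t$ by sampling from his belief. The first lemma says that Alice loses little when $c_t$ is small.

\begin{lemma}\label{lem:payoff}
For some realization $\varphi$ of $F$, the strategy $\sigma^n$ given by $A_t=\varphi_t(X^t)$ satisfies
\[
\lambda(\sigma^n,\tau^n)\ge\frac1n\sum_{t=1}^n\big(U(p_t)-L\sqrt{c_t}\big)
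\]
for every strategy $\tau^n$ of Bob, causal or not.
\end{lemma}

\begin{proof}
The conditional pmf of $A_t$ given $(F,Y^n,A^{t-1})$ is
\[
\hat p_t(a)=\sum_{x^t}\pi_t(x^t)\,\one[F_t(x^t)=a].
\]
By \eqref{eq:bayes}, $\pi_t$ is a function of $(F_1,\dots,F_{t-1},X^n,Y^n)$, so it is independent of $F_t$. Given $\pi_t$, the variable $\hat p_t(a)$ therefore has mean $p_t(a)$ and variance at most $p_t(a)\sum_{x^t}\pi_t(x^t)^2$. Summing over $a$ gives $\E\|\hat p_t-p_t\|_2^2\le c_t$, and so by \eqref{eq:lip} and Jensen's inequality,
\begin{equation}\label{eq:stage}
\E[U(\hat p_t)]\ge U(p_t)-L\sqrt{c_t}.
\end{equation}

Now let Alice use a fixed realization $\varphi$, and let Bob use any $\tau^n$. By induction on $t$, his action $B_t$ is a function of $(Y^n,A^{t-1})$. Given these variables, $A_t$ has pmf $\hat p_t$, so the expected stage payoff is at least $U(\hat p_t)$. Thus
\[
\lambda(\sigma^n,\tau^n)\ge\E\Big[\frac1n\sum_{t=1}^nU(\hat p_t)\,\Big|\,F=\varphi\Big].
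\]
The right side does not involve $\tau^n$. Choose $\varphi$ for which it is at least its mean over $F$, and apply \eqref{eq:stage}.
\end{proof}

The second lemma says that $c_t$ is small when Alice has received more information than she has spent. Her balance at stage $t$ is
\[
S_t=\sum_{i\le t}\log\frac1{p_{X|Y}(X_i|Y_i)}-\sum_{i<t}\log\frac1{p_i(A_i)} .
\]

\begin{lemma}\label{lem:guess}
For every real $s$, we have $c_t\le\Pr[S_t\le s]+2^{-s}$.
\end{lemma}

\begin{proof}
Let $R_t=Z_t^{-1}\prod_{i<t}p_i(A_i)$. By \eqref{eq:bayes}, $\pi_t(X^t)=2^{-S_t}R_t$. Since also $\pi_t(X^t)\le1$,
\[
\pi_t(X^t)\le\one[S_t\le s]+2^{-s}R_t .
\]
When we average $R_t$ given $(F,Y^n)$, the probability of each possible string $a^{t-1}$ cancels against $Z_t$. Hence
\[
\E[R_t\,|\,F,Y^n]\le\sum_{a^{t-1}}\prod_{i<t}p_i(a_i)=1,
\]
and the lemma follows by taking expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:proof1}

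The concave envelope of a function of one variable is the supremum of its two-point mixtures. Since $U$ and $H$ are continuous on the compact set $\Delta(\mathcal A)$, there are $\rho\in[0,1]$ and pmfs $p',p''$, labelled so that $H(p')\le H(p'')$, with
\[
\rho U(p')+(1-\rho)U(p'')=J,\qquad \rho H(p')+(1-\rho)H(p'')\le\eta .
\]
If $\eta=0$, every pmf of positive weight in this mixture is a pure action, and repeating the best of them secures $J$. So assume $\eta>0$. Choose $K\ge1$ such that all positive values of $p_{X|Y}$, $p'$ and $p''$ are at least $2^{-K}$, and put
\[
m=\Big\lceil\big(\log n+K\sqrt{n\log n}\,\big)/\eta\Big\rceil .
\]

Write down $\lceil\rho n\rceil$ copies of $p'$ followed by $n-\lceil\rho n\rceil$ copies of $p''$. The values of $U$ along this list sum to at least $nJ-2L$. In every initial segment the proportion of $p'$ is at least $\rho$, so the average entropy is at most $\eta$. Now insert $m$ copies of a pure action at the front, and let $p_1,\dots,p_n$ be the first $n$ terms of the result. At most $m$ terms have been replaced, so
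\begin{equation}\label{eq:schedule}
\sum_{t=1}^nU(p_t)\ge nJ-2L(m+1).
\end{equation}

Let $m<t\le n$. By \eqref{eq:indep}, $S_t$ is a sum of at most $2n$ independent variables, each confined to an interval of length $K$, and
\[
\E[S_t]=t\eta-\sum_{i<t}H(p_i)\ge t\eta-(t-1-m)\eta\ge\log n+K\sqrt{n\log n}.
\]
Hoeffding's inequality \eqref{eq:hoeffding} gives $\Pr[S_t\le\log n]\le e^{-\log n}\le1/n$. Lemma~\ref{lem:guess} with $s=\log n$ then gives $c_t\le2/n$.

For $t\le m$ we use $c_t\le1$. By \eqref{eq:schedule}, the strategy of Lemma~\ref{lem:payoff} secures
\[
J-L\Big(\frac{3m+2}{n}+\sqrt{\frac2n}\,\Big).
\]
Since $m\le1+2K\sqrt{n\log n}/\eta$ and $n\ge2$, the theorem holds with $C=L(5+6K/\eta)$.\qed

\subsection{Proof of Theorem~\ref{thm:VG}}\label{sec:proof2}

(a) Fix $n$, let $\epsilon$ be the expression multiplying $\mu$ in \eqref{eq:VG1}, and put $z=n\epsilon^2$. If $\epsilon\ge1$, then \eqref{eq:VG1} holds for every strategy as soon as $\mu\ge2L$. Otherwise $n\ge2$ and $f_n<n$. Each of the five terms of $\epsilon$ is at most $\epsilon$, so
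\[
0\le\frac n{f_n}-1\le n\epsilon,\qquad h_n(\beta g_n-\gamma h_n)\le\beta\epsilon .
\]
The last term of $\epsilon$ is therefore at least $2^{-\beta z/2}$. Hence $\epsilon^2\ge2^{-\beta z}$, and
\[
n=z/\epsilon^2\le z\,2^{\beta z}\le2^{(1+\beta)z}.
\]
Taking logarithms gives $\sqrt{\log n/n}\le\epsilon\sqrt{1+\beta}$. So the strategy of Theorem~\ref{thm:rate} satisfies \eqref{eq:VG1} for every $\mu\ge\max\{2L,\,C\sqrt{1+\beta}\}$.

(b) Let $\epsilon$ now be the expression multiplying $\mu$ in \eqref{eq:VG2}, and again put $z=n\epsilon^2$. With $\beta'=\beta^2/(4\gamma)$ we have $h_n(\beta g_n-\gamma h_n)\le\beta'g_n^2\le\beta'\epsilon^2$. Thus $\epsilon^2\ge2^{-\beta'z}$, and we conclude as in (a) with $\beta'$ in place of $\beta$.\qed

\appendix

\section{The simulation lemma without interpolation}

The simulation lemma of \citet[Lemma~14]{VGb} was not used above, but it is of interest in its own right. The estimate behind it is a moment inequality of the kind studied by \citet{vBE}. In its dual form, interpolation reduces to the elementary bound $\|\kappa\|_q^q\le\|\kappa\|_\infty^{q-2}\|\kappa\|_2^2$ for $q\ge2$.

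For $\alpha\ne1$, the R\'enyi entropies are
\[
H_\alpha(A)=\frac{\alpha}{1-\alpha}\log\|p_A\|_\alpha,\qquad
H_\alpha(X|Y)=\frac{\alpha}{1-\alpha}\log\sum_yp_Y(y)\|p_{X|Y=y}\|_\alpha ,
\]
and for $\alpha=1$ they are the Shannon entropies. We write $\|\cdot\|_{TV}=\frac12\|\cdot\|_1$.

\begin{lemma}[Valizadeh and Gohari]
Let the entries of $G:\mathcal X\to\mathcal A$ be independent with pmf $p_A$, and let $p_{G(X)Y}$ denote the joint pmf of $(G(X),Y)$ for fixed $G$. For every $\alpha\in[1,2]$,
\[
\E\|p_{G(X)Y}-p_Ap_Y\|_{TV}\le2^{-(1-\frac1\alpha)\left(H_\alpha(X|Y)-H_{1/\alpha}(A)+2\right)}.
\]
In particular, one realization of $G$ satisfies the bound for all such $\alpha$.
\end{lemma}

\begin{proof}
The case $\alpha=1$ is trivial, so let $\alpha>1$ and $q=\alpha/(\alpha-1)\ge2$. Fix $y$ and $a$, and put
\[
p=p_A(a),\qquad \xi_x=\one[G(x)=a]-p,\qquad V=\sum_xp_{X|Y}(x|y)\,\xi_x .
\]
Let $\kappa_x=\E[\xi_x\operatorname{sgn}V]$. Then $|\kappa_x|\le\E|\xi_x|\le2p$. The $\xi_x$ are orthogonal with $\E[\xi_x^2]\le p$, so Bessel's inequality gives $\sum_x\kappa_x^2\le p$. Hence $\|\kappa\|_q^q\le2^{q-2}p^{q-1}$, and by H\"older's inequality
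\[
\E|V|=\sum_xp_{X|Y}(x|y)\,\kappa_x\le2^{\frac2\alpha-1}\,p^{\frac1\alpha}\,\|p_{X|Y=y}\|_\alpha .
\]
Multiplying by $p_Y(y)/2$ and summing over $y$ and $a$ bounds the expected distance by
\[
2^{\frac2\alpha-2}\Big(\sum_ap_A(a)^{\frac1\alpha}\Big)\Big(\sum_yp_Y(y)\|p_{X|Y=y}\|_\alpha\Big),
\]
which is the stated expression. For the last claim, take a realization whose distance is at most the mean.
\end{proof}

\section{Proof of the claim in Example~\ref{ex:pennies}}\label{app:example}

We combine the usual entropy bound for a myopic opponent (see \citealp{NO}, and \citealp{HNU} for matching pennies) with the $\sqrt n$ loss familiar from randomness extraction \citep{Hay}.

The uniform mixed action is optimal and has entropy one, so $J=0$. Fix any $\sigma^n$. Define Bob's strategy recursively: at stage $t$ he plays a least likely value of $A_t$ given $A^{t-1}$. If that value has conditional probability $\theta\le1/2$, the conditional stage payoff is $2\theta-1$. By concavity, the entropy of the pmf $(\theta,1-\theta)$ is at least $2\theta$. The chain rule for entropy therefore gives
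\[
n\lambda(\sigma^n,\tau^n)\le H(A^n)-n=\E[D],\qquad D=-\log p_{A^n}(A^n)-n .
\]
Since $A^n$ takes at most $2^n$ values, $\E[2^D]\le1$. By Jensen's inequality,
\[
\E[\max\{D,0\}]\le\E[\log(1+2^D)]\le1 .
\]
Since $A^n$ is a function of $X^n$, we also have $D\le D'$, where $D'=-\log p_{X^n}(X^n)-n$. Hence
\[
\E[D]\le1+\E[\min\{D',0\}]\le1-\sqrt n\,\Pr[D'\le-\sqrt n\,].
\]
The variable $D'$ does not depend on $\sigma^n$ and is a sum of $n$ centered i.i.d.\ terms. Their variance is positive, because a pmf on three points with entropy one is not uniform. By the central limit theorem the last probability has a positive limit, which proves the claim.\qed

\end{document}
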